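\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Young diagram formulas for $G_2$ and $\Spin(7)$ instantons]
{Spinor Integrals, Uhlenbeck Spaces, and Young Diagram Formulas for $G_2$ and $\Spin(7)$ Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

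\begin{abstract}
We prove that the Hilbert series of the moduli space of framed $G_2$-instantons of charge $k$ on $\C^2$ is a sum of explicit products over triples of Young diagrams with $k$ boxes. We also prove the companion formula for $\Spin(7)$. Both formulas were proposed by H.-C.~Kim, J.~Kim, S.~Kim, K.-H.~Lee and J.~Park. The proof shows that the two sides satisfy the same recursion for their residues. For the sums, the recursion is obtained from a contour integral for $\Spin(8)$ with one spinor and one vector mass parameter. For the Hilbert series, it is obtained from a twisted factorization of the Uhlenbeck space.
\end{abstract}
\maketitle

\section{Introduction}

The $K$-theoretic instanton partition function of $GL_N$ is a sum over $N$-tuples of Young diagrams \cite{Nek,NY}. That sum comes from the ADHM construction and from a symplectic resolution, and neither is available for an exceptional group. We show that the partition function of $G_2$ is nevertheless a sum of this kind (Theorem \ref{main}). The same argument applies to $\Spin(7)$.

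Let $G=G_2$ and $N=3$, or $G=\Spin(7)$ and $N=4$. Then $G$ shares a maximal torus $T$ with its subgroup $SL_N$. We write the points of $T$ as
\begin{align*}
a=(a_1,a_2,a_3,a_4),\qquad a_1a_2a_3a_4=1,\qquad\text{with $a_4=1$ if $G=G_2$}.
\end{align*}
Let $\Bun^k$ be the moduli space of $G$-bundles on $\PP^2$ of instanton number $k$, trivialized along the line at infinity. The torus $\TT=T\times(\C^*)^2$ acts on it. Let $q_1,q_2$ be the weights of the coordinate functions on $\C^2$, and put
\begin{align*}
q=q_1q_2,\quad h=q^{1/2},\quad p=(1-q_1)(1-q_2),\quad
S(z)=\frac{(1-q_1z)(1-q_2z)}{(1-z)(1-qz)}.
\end{align*}
We have $S(z)=S(1/qz)$ and $S(0)=S(\infty)=1$.

\begin{dfn}
Let $Z_k^G(a|q_1,q_2)$ be the character of $\TT$ on the ring $\C[\Bun^k]$ of regular functions. It is a rational function, called the $k$-instanton partition function of $G$.
\end{dfn}

Let $\bl=(\lambda^{(1)},\ldots,\lambda^{(N)})$ be a tuple of partitions with $|\bl|$ boxes in all. To a box $\square=(i,j)$ of the $l$-th diagram, $1\le j\le\lambda^{(l)}_i$, attach
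\begin{align*}
x_\square=ha_lq_1^{i-1}q_2^{j-1},
\end{align*}
and let $x_\bl$ be the collection of these numbers. The Nekrasov factor is
\begin{align*}
\mathsf N_{\lambda,\nu}(z)=\prod_{(i,j)\in\lambda}(1-zq_1^{\lambda'_j-i+1}q_2^{j-\nu_i})
\prod_{(i,j)\in\nu}(1-zq_1^{i-\nu'_j}q_2^{\lambda_i-j+1}).
\end{align*}

\begin{dfn}
Set
\begin{align*}
\Phi(x_1,\ldots,x_k)&=\prod_{i=1}^k\frac{(1-x_i^2)(1-qx_i^2)}{\prod_{l=1}^4(1-ha_lx_i)}
\prod_{1\le i<j\le k}\frac1{S(x_ix_j)},\\
F_k^G(a|q_1,q_2)&=\sum_{\substack{\bl=(\lambda^{(1)},\ldots,\lambda^{(N)})\\ |\bl|=k}}
\frac{\Phi(x_\bl)}{\prod_{l,l'=1}^N\mathsf N_{\lambda^{(l)},\lambda^{(l')}}(a_l/a_{l'})}.
\end{align*}
\end{dfn}

\begin{thm}[Main Theorem]\label{main}
For $G=G_2$ and $G=\Spin(7)$, we have $Z_k^G=F_k^G$ for all $k\ge0$.
\end{thm}

For example,
\begin{align*}
Z_1^{G_2}=\frac1p\sum_{i=1}^3\frac{1+qa_i}{\prod_{j\le3,\,j\ne i}(1-q/a_j)(1-a_j/a_i)(1-qa_i/a_j)}.
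\end{align*}
The theorem implies that the Taylor coefficients of $F^G_k$ in $q_1,q_2$ are characters of $G$-modules, although only the Weyl group of $SL_N$ permutes its terms.

Up to an overall monomial, the sums $F_k^G$ are those proposed by Kim, Kim, Kim, Lee and Park \cite[(2.18) and \S2.2]{K5}. They obtained them from an ansatz for a gauge theory on the instanton world-line, and tested them for small $k$. The $G_2$ formula has since been used as a working hypothesis, recently in \cite{LWZ}. Other proposals for $Z_k^{G_2}$ rest on the blow-up recursion \cite{KS}, on the monopole formula \cite{CFHM}, and on five-brane webs \cite{HKLY}. To our knowledge, no Young diagram formula for an exceptional group has been proved before. The paper \cite{K5} also proposes formulas with matter fields and elliptic versions, which we do not treat.

We compare the two sides through their poles. Let $\alpha$ be a root of $G$ and let $m,n\ge1$. Put $d_\alpha=1$ if $\alpha$ is long. If $\alpha$ is short, put $d_\alpha=3$ for $G_2$ and $d_\alpha=2$ for $\Spin(7)$. Set
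\begin{align}\label{wdef}
w=w_{\alpha,m,n}=a^\alpha q_1^mq_2^n,\qquad a'=a\cdot\alpha^\vee(q_2^n).
\end{align}
The roots of $G$ are primitive characters of $T$, so $\Sigma_{\alpha,m,n}=\{w=1\}$ is a subtorus of $\TT$. On this subtorus set
\begin{align}\label{taudef}
\tau_{\alpha,m,n}=\frac qp\bigl(\chi_{\mathfrak g}(a)-\chi_{\mathfrak g}(a')\bigr),
\end{align}
where $\chi_{\mathfrak g}$ is the adjoint character. This is a Laurent polynomial, since $a'=a$ for $q_2=1$ and $a'=s_\alpha a$ for $q_1=1$. The roots $\pm\alpha$ contribute $\sum_{i=1-m}^m\sum_{j=1-n}^nq_1^iq_2^j$ to it, and all other terms depend on $a$. Hence the monomial $1$ occurs in $\tau_{\alpha,m,n}$ exactly once.

For a Laurent polynomial $f=\sum_zn_zz$ with monomials $z$, we write $\PE[f]=\prod_z(1-z)^{-n_z}$. We write $\PE'[f]$ for the same product with $z=1$ left out.

\begin{dfn}\label{problem}
A sequence $(f_k)$ of rational functions on $\TT$, with $f_0=1$ and $f_k=0$ for $k<0$, solves the residue problem for $G$ if the following hold for $k\ge1$.
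\begin{enumerate}
\item[(a)] The poles of $f_k$ as a function of $a$ are simple and lie on the $\Sigma_{\alpha,m,n}$.
\item[(b)] On $\Sigma_{\alpha,m,n}$ we have $(1-w)f_k(a)=\PE'[\tau_{\alpha,m,n}]\,f_{k-d_\alpha mn}(a')$.
\item[(c)] $f_k(ta_1,t^{-1}a_2,a_3,a_4)$ tends to $0$ as $t\to0$ and as $t\to\infty$.
\end{enumerate}
\end{dfn}

There is at most one solution. Indeed, if two solutions agree below $k$, their difference at $k$ is a Laurent polynomial in $a$ by (a) and (b), and it vanishes by (c). So Theorem \ref{main} follows from the next two statements.

\begin{thm}\label{thmF}
The sums $F_k^G$ solve the residue problem for $G$.
\end{thm}

\begin{thm}\label{thmZ}
The characters $Z_k^G$ solve the residue problem for $G$.
\end{thm}

Recursions of this type go back to Zamolodchikov \cite{Z}. For unitary gauge groups see \cite{Po,FL,HJS,SB}. The derivation of a residue from a rectangle of poles of a contour integral, which we also use, is found in \cite{FL,HJS}.

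The difficulty in Theorem \ref{thmF} lies in the short roots. For $G_2$, single terms of $F_k^G$ can have a pole on $\Sigma_{\alpha,m,n}$ before $k$ reaches $3mn$, and (b) does not hold term by term. We therefore pass to $\Spin(8)$, where all roots are conjugate, and where $G$ is the stabilizer of a spinor, or of a spinor and a vector. The ADHM integral for $\Spin(8)$ has a standard factor for a vector mass. We construct a factor $\Xi_k$ for a spinor mass, which is invariant under the whole Weyl group of $\Spin(8)$. At one value of that mass the integral becomes a sum over Young diagrams.

The functions $\Xi_k$ are constructed in Section \ref{secXi}, and the poles of the integral are determined in Section \ref{secInt}. Section \ref{secRes} derives Theorem \ref{thmF} from this. Section \ref{secGeom}, which is independent of Sections \ref{secXi}--\ref{secRes}, contains the proof of Theorem \ref{thmZ}.

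We write $\br x=x+x^{-1}$. Double signs inside a factor stand for a product over all choices, as in $S(yz^{\pm1})=S(yz)S(y/z)$. The operations $\Lambda^2$ and $\Sym^2$ are applied to Laurent polynomials regarded as virtual characters. From $\Sym^2p=(1+q)p$ and $\Lambda^2p=-(q_1+q_2)p$ we get, for any $U$ and $V$,
\begin{align}\label{lambda2}
\frac qp\Bigl(\Lambda^2U-\Lambda^2(U-pV/h)\Bigr)=hUV+(q_1+q_2)\Lambda^2V-(1+q)\Sym^2V.
\end{align}

\section{The spinor factor $\Xi_k(x|a,\mu)$}\label{secXi}

\subsection{Definition by a recursion}
The maximal torus of $\Spin(8)$ is
\begin{align*}
\widetilde T=\{a=(a_1,a_2,a_3,a_4;b)\mid b^2=a_1a_2a_3a_4\}.
\end{align*}
Its roots $\pm e_l\pm e_{l'}$ are the characters $a_l^{\pm1}a_{l'}^{\pm1}$. Its Weyl group $W$ is generated by the permutations of the $a_l$ and by the flips $(a_l,a_{l'};b)\mapsto(1/a_l,1/a_{l'};b/a_la_{l'})$. The following functions are $W$-invariant:
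\begin{gather*}
\chi_v=\sum_l\br{a_l},\qquad \chi_s=\br b+\sum_{l<l'}\frac{a_la_{l'}}b,\qquad
\Delta_\varepsilon=\frac1b\prod_l(1-\varepsilon a_l)\quad(\varepsilon=\pm1),\\
P(y)=\prod_l(1-hya_l^{\pm1}),\qquad
\rho(y)=-\frac p{1-q}\cdot\frac{P(y)}{(1-y^2)(1-qy^2)^2(1-q^2y^2)}.
\end{gather*}
In this section $q_1^{1/2}$ and $q_2^{1/2}$ are treated as variables. Put
\begin{align*}
\kappa(x,y)=\frac{qy-1/qy}{\br x-\br{qy}}.
\end{align*}
This function has the same polar part as $1/(1-qy/x)$ at $x=qy$.

\begin{dfn}
Define $\Xi_k(x_1,\ldots,x_k|a,\mu)$ by $\Xi_0=1$ and, for $z=(z_1,\ldots,z_k)$,
\begin{align}
\Xi_{k+1}(x,z)={}&\Bigl(\br\mu+\sum_{\varepsilon=\pm1}
\frac{\varepsilon\Delta_\varepsilon\prod_jS(\varepsilon z_j/h)}{2(\br x-\varepsilon\br h)}\Bigr)\Xi_k(z)\label{rec}\\
&+\sum_{j=1}^k\sum_{y=z_j^{\pm1}}\kappa(x,y)\rho(y)\prod_{i\ne j}S(yz_i^{\pm1})\cdot\Xi_{k-1}(z\setminus z_j).\nonumber
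\end{align}
We call $(a,\mu)$ admissible if every $\Xi_k(x|a,\mu)$ is symmetric in $x_1,\ldots,x_k$.
\end{dfn}

The function $\Xi_k$ is invariant under each inversion $x_i\mapsto1/x_i$. It is a monic polynomial of degree $k$ in $\br\mu$, and it is regular and $W$-invariant in $a$. Admissibility is a Zariski closed condition on the parameters.

\begin{prp}\label{adm}
Every $(a,\mu)$ is admissible.
\end{prp}

This is proved in \S\ref{proofsXi}. The starting point is one value of $\mu$ for which \eqref{rec} can be solved.

\begin{lem}\label{explicit}
If $\mu=h/b$, then $(a,\mu)$ is admissible and
\begin{align*}
\mu^k\,\Xi_k(x|a,\mu)=\sum_{\varepsilon_1,\ldots,\varepsilon_k=\pm1}\ \prod_iA(x_i^{\varepsilon_i})\prod_{i<j}S(x_i^{\varepsilon_i}x_j^{\varepsilon_j}),\qquad
A(x)=\frac{\prod_l(1-hx/a_l)}{(1-x^2)(1-qx^2)}.
\end{align*}
\end{lem}

\begin{proof}
The sum is invariant under permutations and inversions. Hence the simple poles of its terms at $x_i=\pm1$ and $x_i=x_j^{\pm1}$ cancel. We expand it in partial fractions in $\br x$, where $x=x_1$. The value at infinity is governed by $A(0)+A(\infty)=\mu\br\mu$. Near $x=\varepsilon/h$ we have
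\begin{align*}
A(x)\sim\frac{\mu\,\varepsilon\Delta_\varepsilon}{2(\br x-\varepsilon\br h)},
\end{align*}
and $S(\varepsilon x_j^{\varepsilon_j}/h)$ does not depend on $\varepsilon_j$. The pole at $x=qy$, where $y=x_j^{\pm1}$, comes from
\begin{align*}
S(y/x)\sim-\frac p{1-q}\cdot\frac1{1-qy/x}.
\end{align*}
Here $-\frac p{1-q}A(y)A(1/qy)=\mu^2\rho(y)$. For any other variable $z$, the product $S(z/qy)S(yz)=S(yz^{\pm1})$ is invariant under $z\mapsto1/z$. These formulas give \eqref{rec}.
\end{proof}

\subsection{Specialization to Young diagrams}
For a quadruple $\bl$ of partitions put $V_\bl=\sum_{\square\in\bl}\br{x_\square}$ and
\begin{align*}
\Delta_{\varepsilon,\bl}=\Delta_\varepsilon\prod_{\square\in\bl}S(\varepsilon x_\square/h),\qquad
P_\bl(y)=P(y)\prod_{\square\in\bl}S(yx_\square^{\pm1}).
\end{align*}
Let $\rho_\bl$ be $\rho$ with $P$ replaced by $P_\bl$. For a single diagram we have
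\begin{align}\label{corners}
ha_l-p\sum_{\square\in\lambda^{(l)}}x_\square=\sum_{\square\ \rm addable}x_\square-q\sum_{\square\ \rm removable}x_\square .
\end{align}
It follows that
\begin{align}\label{Plambda}
P_\bl(y)=\PE[-y(h\chi_v-pV_\bl)]
=\frac{\prod_{\square\ \rm addable}(1-yx_\square)(1-qy/x_\square)}
{\prod_{\square\ \rm removable}(1-qyx_\square)(1-y/x_\square)}.
\end{align}

\begin{lem}\label{spec}
Let $(a,\mu)$ be admissible. Assume that $q_1$, $q_2$ and the $a_l$ with $\lambda^{(l)}\ne\emptyset$ are multiplicatively independent. Build $\bl$ by adding one box at a time, and at each step substitute $x_\square$ for one variable of $\Xi$. The result $\Xi_\bl(z)$ is finite and does not depend on the order. It satisfies
\begin{align}
\Xi_\bl(x,z)={}&\Bigl(\br\mu+\sum_\varepsilon
\frac{\varepsilon\Delta_{\varepsilon,\bl}\prod_jS(\varepsilon z_j/h)}{2(\br x-\varepsilon\br h)}\Bigr)\Xi_\bl(z)\label{reclambda}\\
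&+\sum_j\sum_{y=z_j^{\pm1}}\kappa(x,y)\rho_\bl(y)\prod_{i\ne j}S(yz_i^{\pm1})\cdot\Xi_\bl(z\setminus z_j)\nonumber\\
&+\sum_{\square\ \rm removable}\kappa(x,x_\square)\rho_{\bl-\square}(x_\square)\prod_iS(x_\square z_i^{\pm1})\cdot\Xi_{\bl-\square}(z).\nonumber
\end{align}
\end{lem}

\begin{proof}
We use induction on $|\bl|$. Since $\Xi_\bl$ is symmetric, \eqref{reclambda} shows all its poles. Let $\square$ be addable. A box $\square'$ with $x_\square=qx_{\square'}$ is neither removable nor addable. Hence $x_\square$ may be substituted, and two addable boxes may be substituted simultaneously. This gives the independence of the order.

Now substitute $x_\square$ for one of the $z_j$ in \eqref{reclambda}. The term with $y=1/x_\square$ vanishes by \eqref{Plambda}. The term with $y=x_\square$ becomes the term of the removable box $\square$ of $\bl+\square$. Finally, let $\square'$ be removable in $\bl$ but not in $\bl+\square$. Then $x_\square/x_{\square'}$ is $q_1$ or $q_2$, so $S(x_{\square'}/x_\square)=0$. The function $\Xi_{\bl-\square'}$ is regular at $x_\square$, because the box with value $x_\square/q$, if there is one, is not removable in $\bl-\square'$. So the term of $\square'$ vanishes. The remaining terms form \eqref{reclambda} for $\bl+\square$.
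\end{proof}

Let $R=R_{m,n}$ be the quadruple whose first diagram is the rectangle $\{i\le m,\ j\le n\}$ and whose other diagrams are empty. In accordance with \eqref{wdef} for $\alpha=e_1+e_2$, assume
\begin{align}\label{resonance}
a_1a_2q_1^mq_2^n=1,\qquad a'=(a_1q_2^n,a_2q_2^n,a_3,a_4;bq_2^n).
\end{align}

\begin{lem}\label{rect}
Assume \eqref{resonance} and the hypotheses of Lemma \ref{spec} for $\bl=R$. Then
\begin{align*}
\Xi_R(z_1,\ldots,z_k|a,\mu)=c_{m,n}(a,\mu)\,\Xi_k(z_1,\ldots,z_k|a',\mu),
\end{align*}
where $c_{m,n}$ is the left side for $k=0$. It is monic of degree $mn$ in $\br\mu$.
\end{lem}

\begin{proof}
The only removable box is $\square=(m,n)$, and $\rho_{R-\square}(x_\square)$ contains the factor $1-ha_2x_\square=0$. Next,
\begin{align*}
\frac ph\sum_{\square\in R}x_\square=a_1(1-q_1^m)(1-q_2^n)=a_1+\frac1{a_2}-a_1'-\frac1{a_2'}.
\end{align*}
This gives
\begin{align}\label{chiv}
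\chi_v(a)-pV_R/h=\chi_v(a'),
\end{align}
and so $P_R(y|a)=P(y|a')$. It also gives
\begin{align*}
\Delta_{\varepsilon,R}(a)=\Delta_\varepsilon(a)\,
\frac{(1-\varepsilon a_1')(1-\varepsilon/a_2')}{(1-\varepsilon a_1)(1-\varepsilon/a_2)}=\Delta_\varepsilon(a').
\end{align*}
Thus \eqref{reclambda} for $R$ is the recursion \eqref{rec} for $(a',\mu)$.
\end{proof}

\begin{prp}\label{const}
Put $s_{ij}=bq_1^{i-1/2}q_2^{j-1/2}$. Under \eqref{resonance} we have
\begin{align*}
c_{m,n}(a,\mu)=\prod_{i=1}^m\prod_{j=1}^n\bigl(\br\mu-\br{s_{ij}}\bigr)
=\mu^{-mn}\PE\Bigl[-\frac{\mu h}p\bigl(\chi_s(a)-\chi_s(a')\bigr)\Bigr].
\end{align*}
\end{prp}

The second equality holds because $\chi_s(a)-\chi_s(a')=(1-q_1^m)(1-q_2^n)(b+q_1^{-m}q_2^{-n}/b)$.

\subsection{Proofs of Propositions \ref{adm} and \ref{const}}\label{proofsXi}
Both proofs use the fact that the case $n=1$ does not really depend on $q_2$.

\begin{lem}\label{column}
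Put $\gamma=a_1q_2$ and $\tilde b=bq_2^{1/2}$. At admissible points, $c_{m,1}$ is given by a rational function of $q_1^{1/2},\gamma,a_3,\tilde b,\mu$ which does not involve $q_2$. Moreover $c_{1,1}=\br\mu-\br{bh}$.
\end{lem}

\begin{proof}
Let $X_j$ be $\Xi_{R_{j,1}}$ with no free variables. Put $x=ha_1q_1^j$ in \eqref{reclambda} for $\bl=R_{j,1}$. With $\beta=\gamma q_1^j$, and with $c$ running over $\gamma,a_2,a_3,a_4$, we obtain $X_{j+1}=(\br\mu+B_j)X_j-C_jX_{j-1}$, where
\begin{align*}
B_j=\frac{q_1^{1/2}\beta}{2\tilde b}\sum_\varepsilon\frac{\varepsilon\prod_c(1-\varepsilon c)}{(1-\varepsilon\beta)(1-\varepsilon q_1\beta)},\qquad
C_j=\frac{\prod_c(1-\beta c^{\pm1})}{(1-\beta^2/q_1)(1-\beta^2)^2(1-q_1\beta^2)}.
\end{align*}
For $B_j$ we used
\begin{align*}
\frac{\Delta_{\varepsilon,\bl}}{\Delta_\varepsilon}=\frac{(1-\varepsilon x/h)(1-\varepsilon\gamma)}{(1-\varepsilon a_1)(1-\varepsilon\beta)},\qquad
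\br x-\varepsilon\br h=\frac{(1-\varepsilon x/h)(1-\varepsilon q_1\beta)}x.
\end{align*}
For $C_j$, the removable box has $x_\square=\beta/h$, and
\begin{align*}
\kappa(x,x_\square)=\frac{1-q\beta^2}{(1-q_2)(1-q_1\beta^2)},\quad
\rho_{\bl-\square}(x_\square)=\frac{-(1-q_2)\prod_c(1-\beta c^{\pm1})}{(1-\beta^2/q_1)(1-\beta^2)^2(1-q\beta^2)}.
\end{align*}
(This is the recurrence of the Askey--Wilson polynomials.) Under \eqref{resonance} with $n=1$ we have $a_2=q_1^{-m}/\gamma$ and $a_4=q_1^m\tilde b^2/a_3$, so $c_{m,1}=X_m$ is free of $q_2$. For $m=1$ we get $B_0=-(1+a_3a_4)/q_1^{1/2}\tilde b=-\br{bh}$.
\end{proof}

\noindent{\it Proof of Proposition \ref{adm}.}
For $j\ge0$ let $\mathcal D_j$ be the hypersurface $\mu=hq_2^j/b$ in the space of all parameters. Their union is Zariski dense, so it suffices to show that each $\mathcal D_j$ is admissible. For $j=0$ this is Lemma \ref{explicit}.

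Suppose that $\mathcal D_j$ is admissible, and take a very general point of it with $a_1a_2q_1^mq_2=1$. There $\mu=q_1^{1/2}q_2^{j+1}/\tilde b$ depends on $q_2$, while the coefficients of the monic polynomial $c_{m,1}$ do not. Hence $c_{m,1}\ne0$, and $(a',\mu)$ is admissible by Lemma \ref{rect}. This is a very general point of $\mathcal D_{j+1}\cap\{a_1a_2q_1^m=q_2\}$. The union of these sets over $m\ge1$ is dense in $\mathcal D_{j+1}$.\qed

\medskip
\noindent{\it Proof of Proposition \ref{const}.}
Let $g_{m,n}$ be $c_{m,n}$ divided by the asserted product. Let $\sigma_t$ be the map which multiplies $a_3$, $a_4$ and $b$ by $t$. It is enough to show that $g_{m,n}$ is invariant under $\sigma_{q_1}$ or $\sigma_{q_2}$. For then it has no pole in $\br\mu$, since each possible pole $\br{s_{ij}}$ has an infinite orbit, and it tends to $1$ as $\mu\to\infty$.

Impose the second condition $a_3a_4q_1^rq_2=1$. Specialize to the quadruple with an $m\times n$ rectangle in the first place and an $r\times1$ rectangle in the third. By the $W$-invariance of $\Xi$, Lemma \ref{rect} also applies to the latter; call its constant $\bar c_{r,1}$. The two orders of specialization give
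\begin{align*}
c_{m,n}(a,\mu)\,\bar c_{r,1}(a',\mu)=\bar c_{r,1}(a,\mu)\,c_{m,n}(\sigma_{q_2}a,\mu).
\end{align*}
The asserted products satisfy the same relation, because the differences of $\chi_s$ telescope. Consequently,
\begin{align}\label{periodic}
\text{if $g_{r,1}=1$, then $g_{m,n}\circ\sigma_{q_2}=g_{m,n}$ on the locus $a_3a_4q_1^rq_2=1$.}
\end{align}

By Lemma \ref{column} we have $g_{1,1}=1$, and $g_{m,1}$ is free of $q_2$ in the coordinates used there. So we may take $r=1$ and $q_2=1/q_1a_3a_4$ in \eqref{periodic}, and this puts no restriction on those coordinates. The function $g_{m,1}$ is also invariant under the flip of $a_3,a_4$. For our choice of $q_2$, the map $\sigma_{q_2}$ followed by this flip is $\sigma_{q_1}$. Hence $g_{m,1}=1$ for all $m$.

Now \eqref{periodic} applies for every $r\ge1$. The union of the loci is dense, so $g_{m,n}$ is invariant under $\sigma_{q_2}$.\qed

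\section{The $\Spin(8)$ integral and its poles}\label{secInt}

\subsection{The integral $\cZ_k(a|u,v)$}
Fix algebraically independent numbers $q_1,q_2\in(0,1)$. The sign $\oint$ denotes integration over unit circles with the measures $dx/2\pi ix$.

\begin{dfn}
For $h<|a_l|<h^{-1}$, set
\begin{align*}
D_k(x)&=\Bigl(\frac{1-q}p\Bigr)^k\prod_i\frac{(1-x_i^{\pm2})(1-qx_i^{\pm2})}{P(x_i^{\pm1})}
\prod_{i<j}\frac1{S(x_i^{\pm1}x_j^{\pm1})},\\
I_k(x)&=D_k(x)\cdot(hu)^k\,\Xi_k(x|a,hu)\cdot\prod_i(1-vhx_i^{\pm1}),\\
\cZ_k(a|u,v)&=\frac1{2^kk!}\oint I_k(x).
\end{align*}
\end{dfn}

Here $D_k$ is the ADHM integrand for $\Spin(8)$ \cite{NS}. It equals $\PE'$ of the right side of \eqref{lambda2} for $U=\chi_v$ and $V=\sum_i\br{x_i}$. Its numerator cancels all poles of $\Xi_k$. So $I_k$ is a Laurent polynomial divided by binomials, and its constant term $\cZ_k$ is a rational function of $a$ with binomial denominators. The function $\cZ_k$ is $W$-invariant, and it is a polynomial in $u$ and $v$. We put $\cZ_k=0$ for $k<0$.

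For a root $\alpha$ of $\Spin(8)$ define $w$ and $a'$ by \eqref{wdef}. On $w=1$ put
\begin{align*}
\widetilde\tau_{\alpha,m,n}=\frac qp\bigl(H(a)-H(a')\bigr),\qquad H=\Lambda^2\chi_v-u\chi_s-v\chi_v.
\end{align*}
For $\alpha=e_1+e_2$, the part of $\widetilde\tau_{\alpha,m,n}$ which involves $u$ and $v$ is
\begin{align}\label{matter}
-h\sum_{i=1}^m\sum_{j=1}^n\Bigl(u\br{bq_1^{i-1/2}q_2^{j-1/2}}+v\br{a_1q_1^{i-1/2}q_2^{j-1/2}}\Bigr).
\end{align}
The other roots are obtained by applying $W$. We form $\PE'[\widetilde\tau_{\alpha,m,n}]$ with $u,v$ as variables, so it is a polynomial in them.

\begin{thm}\label{D4}
The poles of $\cZ_k$ on $\widetilde T$ are simple and lie on the hypersurfaces $w_{\alpha,m,n}=1$. On such a hypersurface,
\begin{align}\label{D4res}
(1-w)\cZ_k(a|u,v)=\PE'[\widetilde\tau_{\alpha,m,n}]\,\cZ_{k-mn}(a'|u,v).
\end{align}
\end{thm}

The proof is in \S\ref{proofD4}.

\subsection{Analytic continuation}
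Let $a$ be generic. For a quadruple $\bl$ with $\ell=k-|\bl|\ge0$, let $\tau_\bl$ be the right side of \eqref{lambda2} for $U=\chi_v$ and $V=V_\bl$. Let $D_\bl(z)$ be $D_\ell(z)$ with $P$ replaced by $P_\bl$. Set
\begin{align*}
I_\bl(z_1,\ldots,z_\ell)=\PE'[\tau_\bl-vhV_\bl]\cdot D_\bl(z)\cdot(hu)^k\,\Xi_\bl(z|a,hu)\cdot\prod_i(1-vhz_i^{\pm1}).
\end{align*}
By \eqref{Plambda} and \eqref{reclambda}, the zeros of $D_\bl$ cancel the poles of $\Xi_\bl$. Thus the poles of $I_\bl$ in $z$ are simple and lie on
\begin{align}\label{zpoles}
z_i^{\pm1}=x_\square,\quad z_i^{\pm1}=x_\square/q\quad(\square\text{ addable}),\qquad z_i^{\pm1}z_j^{\pm1}\in\{q_1,q_2\}.
\end{align}
Moreover $I_\bl$ vanishes at $z_i=z_j^{\pm1}$, and by \eqref{Plambda} we have
\begin{align}\label{addbox}
I_{\bl+\square}(z)=(1-x_\square/x)\,I_\bl(x,z)\big|_{x=x_\square}.
\end{align}

The walls $|x_\square|=1$ divide the region $|a_1|,\ldots,|a_4|>h$ into chambers. Let $\Gamma(a)$ be the quadruple of diagrams formed by the boxes with $|x_\square|>1$.

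\begin{lem}\label{cont}
In each chamber we have the identity of meromorphic functions
\begin{align*}
\cZ_k(a|u,v)=\sum_{\bl\subset\Gamma(a),\ |\bl|\le k}\frac1{2^\ell\ell!}\oint I_\bl(z),\qquad \ell=k-|\bl|.
\end{align*}
\end{lem}

\begin{proof}
If $\Gamma(a)$ is empty, this is the definition. Increase the $|a_l|$, crossing one wall $|x_\square|=1$ at a time, at a generic point. For a box $\square'$ addable to $\bl\subset\Gamma(a)$ we always have $|x_{\square'}|>q$, so the poles of the second kind in \eqref{zpoles} do not reach the unit circle. The term of $\bl$ is therefore affected only if $\square$ is addable to $\bl$. In that case the poles $z_i=x_\square^{\pm1}$ cross the circle. They give $2\ell$ equal residues, and there are no double residues, since $I_\bl$ vanishes at $z_i=z_j^{\pm1}$. By \eqref{addbox} the result is the term of $\bl+\square$.
\end{proof}

\subsection{The case $u=1/b$}

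\begin{lem}\label{nekint}
Let $N\ge2$ and let $a_1,\ldots,a_N$ be generic with $|a_l|=1$. Let $f$ be symmetric, with $x_1\cdots x_kf(x)$ holomorphic on the closed unit polydisc. Then
\begin{align*}
&\frac1{k!}\Bigl(\frac{1-q}p\Bigr)^k\oint\frac{f(x)}{\prod_i\prod_{l=1}^N(1-ha_l/x_i)(1-hx_i/a_l)}\prod_{i\ne j}\frac1{S(x_i/x_j)}\\
&\qquad=\sum_{|\bl|=k}\frac{f(x_\bl)}{\prod_{l,l'=1}^N\mathsf N_{\lambda^{(l)},\lambda^{(l')}}(a_l/a_{l'})}.
\end{align*}
\end{lem}

\begin{proof}
For $f=\prod_ig(x_i)$ with a polynomial $g$, this is Nekrasov's formula, proved in \cite[Theorem 1]{FM}. These $f$ span the symmetric polynomials. For general $f$, shrink the common radius of the circles to $0$ and collect residues as in Lemma \ref{cont}. There are $N$ more addable than removable boxes, so the integrand is $O(z^{N-1})$ in each variable $z$ that is still integrated. Only the terms with $|\bl|=k$ survive. Hence the left side is $\sum_\bl c_\bl f(x_\bl)$ with $c_\bl$ independent of $f$, and the polynomial case determines the $c_\bl$.
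\end{proof}

\begin{prp}\label{young}
We have
\begin{align}\label{youngsum}
\cZ_k(a|1/b,v)=\sum_{\substack{\bl=(\lambda^{(1)},\ldots,\lambda^{(4)})\\|\bl|=k}}
\frac{\Phi(x_\bl)\prod_{\square\in\bl}(1-vhx_\square^{\pm1})}{\prod_{l,l'=1}^4\mathsf N_{\lambda^{(l)},\lambda^{(l')}}(a_l/a_{l'})}.
\end{align}
This function has no pole of the form $a_l={\rm const}$. If $T$ is embedded in $\widetilde T$ by $b=1$, then
\begin{align*}
F_k^{\Spin(7)}=\cZ_k(a|1,0)\big|_T,\qquad F_k^{G_2}=\cZ_k(a|1,1)\big|_T.
\end{align*}
\end{prp}

\begin{proof}
Insert Lemma \ref{explicit} into $I_k$. Each of the $2^k$ terms is regular on the contour, and they have equal integrals. The term with all $\varepsilon_i=-1$ is the integrand of Lemma \ref{nekint} for $N=4$ and $f=\Phi(x)\prod_i(1-vhx_i^{\pm1})$. This proves \eqref{youngsum} and the formula for $\Spin(7)$. For $a_4=v=1$ the same term is the integrand for $N=3$ and $f=\Phi$, which gives the formula for $G_2$.

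Consider the factors of a summand of \eqref{youngsum} whose monomial is a nonzero power of $a_l$ times a constant, with $v$ kept generic. Put $K=\sum_{\square\in\lambda^{(l)}}x_\square$ and $E=a_l-pK/h$. By \eqref{lambda2} their product is
\begin{align*}
\PE[ha_lK+(q_1+q_2)\Lambda^2K-(1+q)\Sym^2K]=\PE[-q\Lambda^2E/p].
\end{align*}
By \eqref{corners} we can write $E=\sum_{i=0}^dg_i-\sum_{i=1}^dr_i$ with monomials such that $r_i/g_{i-1}$ is a positive power of $q_1$ and $r_i/g_i$ is a positive power of $q_2$. Then
\begin{align*}
\Lambda^2E=\sum_{1\le i\le j\le d}(g_{i-1}-r_i)(g_j-r_j).
\end{align*}
Hence $\Lambda^2E/p$ has nonnegative coefficients, and the product is a polynomial in $a_l$.
\end{proof}

\subsection{Proof of Theorem \ref{D4}}\label{proofD4}

{\it Step 1: possible poles.}
A component of the polar divisor is a coset of a subtorus. After applying $W$, we may assume that its equation involves $a_1$, and that it has points with $|a_1|\ge1$ and $|a_2|=|a_3|=|a_4|=1$. Unless it is of the form $a_1={\rm const}$, it then meets a chamber in which $\Gamma(a)$ has boxes only in its first diagram. In such a chamber the poles \eqref{zpoles} stay off the contour. The denominators of $I_\bl$ which are free of $z$ are functions of $a_1$ alone, and the factors $1-hx_\square^{\pm1}a_l^{\pm1}$ with $l\ge2$. Among the latter only
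\begin{align*}
1-hx_\square a_l^{\pm1}=1-a_1a_l^{\pm1}q_1^iq_2^j,\qquad\square=(i,j)\in\lambda^{(1)},
\end{align*}
can vanish. So, apart from poles $a_l={\rm const}$, the poles are simple and are as stated.

\smallskip
{\it Step 2: the residue.}
By $W$-invariance we may take $\alpha=e_1+e_2$. Take a generic point of $w=1$ with $|a_2|=|a_3|=|a_4|=1$. The box $(i,j)$ of the first diagram has $|x_\square|=q_1^{i-m-1/2}q_2^{j-n-1/2}\ne1$. So the point lies in a chamber, and $\Gamma(a)$ contains $(m,n)$ but not $(m+1,n+1)$. The terms of Lemma \ref{cont} with a pole at $w=1$ are those with $\bl\supset R$.

On $w=1$ we have $\tau_R=\frac qp(\Lambda^2\chi_v(a)-\Lambda^2\chi_v(a'))$ by \eqref{lambda2} and \eqref{chiv}. The only nontrivial monomial of $\tau_R$ which becomes $1$ there is $w$. Lemma \ref{rect} and Proposition \ref{const} now give
\begin{align}\label{IR}
(1-w)I_R(z|a)\big|_{w=1}=\PE'[\widetilde\tau_{\alpha,m,n}]\,I_{k-mn}(z|a').
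\end{align}
On the right we may replace $a'$ by its $W$-conjugate $\hat a$ with coordinates $(a_1q_2^n,a_1q_1^m,1/a_3,a_4)$.

If $R\subset\bl\subset\Gamma(a)$, then $\bl\setminus R$ consists of two Young diagrams, with corners $(1,n+1)$ and $(m+1,1)$. Their values $x_\square$ are those of a pair $\hat\bl$ of diagrams attached to $\hat a_1$ and $\hat a_2$. The map $\bl\mapsto\hat\bl$ is a bijection onto the subdiagrams of $\Gamma(\hat a)$. Adding these boxes by \eqref{addbox} commutes with the restriction to $w=1$. Indeed, the only poles \eqref{zpoles} which then meet a box of the first diagram are those of the corner of the second, and they meet $(m,n)$ and $(m+1,n+1)$. Neither box is added. Hence \eqref{IR} remains true with $I_\bl$ on the left and $I_{\hat\bl}(z|\hat a)$ on the right. Lemma \ref{cont} for $\cZ_{k-mn}(\hat a|u,v)$ yields \eqref{D4res}.

\smallskip
{\it Step 3: there is no pole at $a_1=c$.}
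By Step 1 and Proposition \ref{young}, the poles of $\cZ_{k+mn}(a|1/b,v)$ lie on root hypersurfaces only. So its residue on $a_3a_4q_1^mq_2^n=1$ has no pole at $a_1=c$. We compute this residue by \eqref{D4res}. For $\alpha=e_3+e_4$ and $u=1/b$, the factor $\PE'[\widetilde\tau_{\alpha,m,n}]$ is not zero, because the constant monomials arising from \eqref{matter} are $q_1^iq_2^j$ with $i,j\ge1$. Up to constants, its nonconstant monomials are $a_1^{\pm1}a_3^{\pm1}$, $a_2^{\pm1}a_3^{\pm1}$, $va_3^{\pm1}$ and $b^{-2}$, so it has no zero at $a_1=c$. Therefore the restriction of $\cZ_k(a|u,v)$ to
\begin{align*}
L_{m,n}=\{a_3a_4=q_1^{-m}q_2^n,\ ub=q_2^n\}
\end{align*}
has no pole at $a_1=c$.

Suppose that $\cZ_k$ has a pole at $a_1=c$. By Step 1, no other polar component contains $L_{m,n}\cap\{a_1=c\}$. So the leading coefficient of the pole vanishes on this set for all $m,n\ge1$. These sets are dense in $\{a_1=c\}$, which is a contradiction. By $W$-invariance, no pole $a_l={\rm const}$ occurs.\qed

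\section{Restriction to $\Spin(7)$ and $G_2$}\label{secRes}

We now prove Theorem \ref{thmF}. Embed $T$ in $\widetilde T$ as in Proposition \ref{young}. The roots of $G$ are the restrictions of the roots of $\Spin(8)$. A root $\alpha$ of $G$ comes from exactly $d_\alpha$ roots $\alpha_i$. These are mutually orthogonal, and $\alpha^\vee=\sum_i\alpha_i^\vee$. For the values of $u,v$ in Proposition \ref{young}, the restriction of $H$ to $T$ differs from $\chi_{\mathfrak g}$ by a constant.

The Weyl group of $G$ is generated by the permutations of $a_1,\ldots,a_N$ and by $a\mapsto a^{-1}$. These come from $W$, so $F_k^G$ is invariant under them. By Theorem \ref{D4}, its poles lie on the $\Sigma_{\alpha,m,n}$.

\subsection{Long roots}
If $\alpha$ is long, only one polar hypersurface of $\cZ_k$ passes through a generic point of $\Sigma_{\alpha,m,n}$. The weights of $H$ which contribute to $\widetilde\tau_{\alpha,m,n}$ pair nontrivially with $\alpha^\vee$. Except for $\pm\alpha$ itself, they restrict to roots of $G$ other than $\pm\alpha$. So no further monomial becomes $1$, and \eqref{D4res} restricts to conditions (a) and (b) of Definition \ref{problem}.

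\subsection{Short roots}
We may assume that $a^\alpha=a_1a_4$. Put $d=d_\alpha$ and
\begin{align*}
\alpha_1=e_1+e_4,\qquad\alpha_2=-e_2-e_3,\qquad\alpha_3=e_1-e_4,\qquad w_i=w_{\alpha_i,m,n}.
\end{align*}
The roots over $\alpha$ are $\alpha_1,\ldots,\alpha_d$. Through a generic point $a^\circ$ of $\Sigma_{\alpha,m,n}$ pass exactly the hypersurfaces $w_1=1,\ldots,w_d=1$. Extend $F_k^G$ to $\widetilde T$ by
\begin{align*}
\widetilde F_k(a)=\cZ_k(a|u,v),\qquad u=1/b,\qquad
v=\begin{cases}0&(G=\Spin(7)),\\ 1/a_4&(G=G_2).\end{cases}
\end{align*}
For $\Spin(7)$, everything below which concerns $w_3$ is to be omitted.

For the root $\alpha_2$, the sum \eqref{matter} has $b/a_2a_3$ in place of $b$. Its term $(i,j)=(m,n)$ gives the factor $1-ubq_1^mq_2^n/a_2a_3=1-w_2$, so the residue of $\widetilde F_k$ on $w_2=1$ is zero. For $\alpha_3$ the same term gives $1-va_1q_1^mq_2^n=1-w_3$, so the residue on $w_3=1$ is zero. Thus $(1-w_1)\widetilde F_k$ is regular at $a^\circ$. This proves (a).

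Put $a^{(0)}=a$ and $a^{(i)}=a^{(i-1)}\alpha_i^\vee(q_2^n)$. Put also
\begin{align*}
\tau_i=\frac qp\bigl(H(a^{(i-1)})-H(a^{(i)})\bigr),
\end{align*}
where $u,v$ keep their values at $a$. By orthogonality, the $i$-th shift does not change $w_j$ for $j\ne i$. On $w_1=1$, the sum \eqref{matter} for $\alpha_1$ contains $-u/b=-w_2$ and $-va_1q_1^mq_2^n=-w_3$. So \eqref{D4res} reads
\begin{align*}
(1-w_1)\widetilde F_k=\PE[\tau_1-1+w_2+w_3]\cdot(1-w_2)(1-w_3)\,\cZ_{k-mn}(a^{(1)}|u,v).
\end{align*}
Now restrict to $w_2=1$ and then to $w_3=1$, using \eqref{D4res} each time. We obtain
\begin{align}\label{short}
(1-w_1)\widetilde F_k=\PE[\tau_1-1+w_2+w_3]\prod_{i=2}^d\PE[\tau_i-1]\cdot\cZ_{k-dmn}(a^{(d)}|u,v).
\end{align}
At $a^\circ$ we have $a^{(d)}=a'$ and $\tau_1+\cdots+\tau_d=\tau_{\alpha,m,n}$. The monomial $1$ occurs once in the part of each $\tau_i$ that comes from $\Lambda^2\chi_v$, and the parts \eqref{matter} have only negative coefficients. Since $1$ occurs exactly once in $\tau_{\alpha,m,n}$, the $d-1$ monomials $w_2,\ldots,w_d$ are the only monomials of these parts which become $1$. Hence the prefactor in \eqref{short} is $\PE'[\tau_{\alpha,m,n}]$. This proves (b).

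\subsection{Decay}
Let $\xi=(1,-1,0,0)$, replace $a_l$ by $t^{\xi_l}a_l$, and let $t\to\infty$. The factors $S(x_ix_j)$ of $\Phi(x_\bl)$ have finite nonzero limits. Counting the degrees of the other factors, we find that the summand of $\bl$ in $F_k^G$ is $O(t^{-\sum_l\delta_l|\lambda^{(l)}|})$, where
\begin{align*}
\delta_l=\sum_{l'=1}^N|\xi_l-\xi_{l'}|+\sum_{l'=1}^4\max(\xi_l+\xi_{l'},0)-4\max(\xi_l,0).
\end{align*}
We have $\delta=(3,3,3)$ for $G_2$ and $\delta=(4,4,3,3)$ for $\Spin(7)$. So $F_k^G\to0$ for $k\ge1$. The limit $t\to0$ follows on exchanging $a_1$ and $a_2$. This proves (c), and with it Theorem \ref{thmF}.\qed

\section{Uhlenbeck spaces}\label{secGeom}

\subsection{The varieties $Y^k$}
Let $\C^r$ be the faithful representation of $G$ of dimension $r=7$ for $G_2$ and $r=8$ for $\Spin(7)$. It sends $\cF\in\Bun^k$ to a framed vector bundle $\cF_r$ with $c_2=2k$. Let $M(r,2k)$ be the moduli space of framed torsion free sheaves, and let $M_0(r,2k)$ be the affine ADHM quotient \cite{Nak}. The latter is normal \cite{CB} and is resolved by the former, so the two have the same regular functions. We use the following facts from \cite{BFG}; see also \cite[\S2]{BFN}.
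\begin{enumerate}
\item[(U1)] $\Bun^k$ is a smooth connected symplectic variety of dimension $8k$ for $G_2$ and $10k$ for $\Spin(7)$. Its tangent space at $\cF$ is $H^1(\PP^2,{\rm ad}\,\cF(-1))$, and the other cohomology groups of ${\rm ad}\,\cF(-1)$ vanish.
\item[(U2)] The closure of $\Bun^k$ in $M_0(r,2k)$ is the Uhlenbeck space $\bigsqcup_\ell\Bun^{k-\ell}\times\Sym^\ell\C^2$. Its point $(\cF,D)$ is the point $(\cF_r,2D)$ of $M_0(r,2k)$.
\item[(U3)] These moduli spaces do not change if $\PP^2$ is replaced by $\PP^1\times\PP^1$, with the framing along both lines at infinity.
\end{enumerate}

Let $Y^k$ be the normalization of the Uhlenbeck space. The complement of $\Bun^k$ in it has codimension at least $6$, so $\C[Y^k]=\C[\Bun^k]$. The subgroup $q_1=q_2$ contracts $Y^k$ to a single point $0$. In particular, $Z_k^G$ is rational with binomial denominators.

\begin{lem}\label{decayZ}
For $k\ge1$, the function $Z_k^G$ satisfies condition {\rm(c)} of Definition \ref{problem}.
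\end{lem}

\begin{proof}
On a normal variety whose singular locus has codimension at least $4$, every $2$-form on the smooth locus extends to a resolution \cite{Fl}. So $Y^k$ has symplectic singularities, and such singularities are rational \cite[Proposition 1.3]{Be}. The Lefschetz formula on an equivariant resolution then gives
\begin{align*}
Z_k^G=\sum_C\chi\bigl(C,1/\Lambda_{-1}\mathcal N_C^*\bigr),
\end{align*}
where $C$ runs over the components of the $\TT$-fixed locus, which are proper. The term of $C$ tends to $0$ in both limits if the conormal bundle $\mathcal N_C^*$ has weights of both signs for the cocharacter $\xi$. If it did not, neither would the completed local ring at a point of $C$, nor its subring $\C[Y^k]$. But $\C[Y^k]$ is a nontrivial $G$-module, so it has weights of both signs.
\end{proof}

\subsection{Fixed bundles}

\begin{lem}\label{fixed}
Let $\Sigma\subset\TT$ be a coset of a subtorus of codimension one whose equation involves $a$. If a very general point of $\Sigma$ fixes a nontrivial framed $G$-bundle, then $\Sigma=\Sigma_{\alpha,m,n}$ for some $\alpha,m,n$. The nontrivial bundles fixed by $\Sigma_{\alpha,m,n}$ form one orbit $O\cong\TT/\Sigma_{\alpha,m,n}$ in $\Bun^{d_\alpha mn}$. For $\cF\in O$, the torus $\Sigma_{\alpha,m,n}$ acts on the fibre at the origin through a conjugate of $a'$, and the cotangent space at $\cF$ has character $\tau_{\alpha,m,n}$.
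\end{lem}

\begin{proof}
A fixed bundle $\cF$ is fixed by a subtorus of corank one in $T$. It therefore reduces, as a framed bundle, to the centralizer of this subtorus. Framed torus bundles are trivial. So the centralizer has roots $\pm\alpha$, and $\cF$ comes from a unique framed bundle $E$ for the root subgroup $SL_2$. The bundle $E$ is again fixed, and $\cF$ has instanton number $d_\alpha c_2(E)$.

Let $(B_1,B_2,I,J)$ be the stable and costable ADHM datum of $E$, with $I=(I_1,I_2)$ and $J=(J_1,J_2)$. Let $\omega$ be a word with $m-1$ letters $B_1$ and $n-1$ letters $B_2$. The function $J_i\,\omega I_j$ has weight $q_1^mq_2^n$ if $i=j$, and $a^{\pm\alpha}q_1^mq_2^n$ if $i\ne j$. It vanishes at $E$ unless its weight is $1$ on $\Sigma$, and not all these functions vanish. After changing the sign of $\alpha$ if necessary, we get $\Sigma=\Sigma_{\alpha,m,n}$. Moreover only one pair $(i,j)$, say $(2,1)$, and one pair $(m,n)$ contribute.

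Costability now gives $I_2=0$, and stability gives $J_1=0$. Hence $IJ=0$ and $[B_1,B_2]=0$. The functional $f\mapsto J_2f(B_1,B_2)I_1$ is a nonzero multiple of the coefficient of $B_1^{m-1}B_2^{n-1}$. So the ADHM vector space is $\C[B_1,B_2]/(B_1^m,B_2^n)$, and $E$ is determined by that multiple, which has weight $w$. Every nonzero multiple occurs. This describes $O$.

Put $t=a^{\alpha/2}$. By the monad description of $E$, its fibre at the origin has character
\begin{align*}
\br t-t(1-q_1^m)(1-q_2^n)=\br{tq_2^n},
\end{align*}
which proves the assertion on the fibre. Finally, apply the Lefschetz formula on $\PP^2$ to ${\rm ad}\,\cF(-1)$ and to $\mathfrak g\otimes\cO(-1)$. The contributions from infinity agree, so the tangent space has character $(\chi_{\mathfrak g}(a)-\chi_{\mathfrak g}(a'))/p$. Its dual is \eqref{taudef}.
\end{proof}

\subsection{Twisted factorization}
Let $z_1,z_2$ be the coordinates on $\PP^1\times\PP^1$, and call the lines $z_1={\rm const}$ vertical. The factorization property of \cite{BFG} separates instantons which lie on different vertical lines. It cannot separate $\cF\in O$ from point-like instantons at the origin, because $\cF$ is nontrivial on the line $z_1=0$. We remove this obstacle by a modification at infinity.

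A framed bundle $\cF$ is trivial on the lines $z_2={\rm const}$ near $z_2=\infty$. The framing along $z_1=\infty$ therefore trivializes it canonically on a neighbourhood of $z_2=\infty$. For a cocharacter $\eta$ of $T$, let $\cF^\eta$ be the bundle obtained by regluing along $z_2=\infty$ by $\eta(z_2)$. It is trivialized along $z_2=\infty$, and on $z_1=\infty$ it is identified with a fixed bundle $\cO(\eta)$, compatibly at the corner. Regluing by $\eta(z_2)^{-1}$ shows that $\cF\mapsto\cF^\eta$ is a bijection onto the bundles with such data. The construction works in families, preserves $c_2$, and applies equally to the sheaves in $M(r,2k)$.

The determinant of the cohomology of $\cF_r^\eta\otimes\cO(0,-1)$ along the vertical lines is a section of $\cO(2k)$ on the $z_1$-line. In a family it is a section of $\cO(2k)$ twisted by a line bundle on the base, and this line bundle is trivialized by restriction to $z_1=\infty$. So we obtain a polynomial $\theta^\eta_\cF(z_1)$ of degree at most $2k$. Its zeros are the vertical lines on which $\cF^\eta$ is nontrivial. Away from these, the trivialization along $z_2=\infty$ extends uniquely along the vertical lines.

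The same determinant is defined on $M(r,2k)$. Hence the coefficients of $\theta^\eta$ are regular functions on $M_0(r,2k)$, and so on $Y^k$. Comparing a sheaf with its double dual, we see that at a point $y$ over $(\cF,D)$,
\begin{align}\label{theta}
\theta^\eta_y(z_1)={\rm const}\cdot\theta_\cF^\eta(z_1)\prod_{Q\in D}\bigl(z_1-z_1(Q)\bigr)^2,\qquad{\rm const}\ne0.
\end{align}
For $\eta=0$ the degree is exactly $2k$, and we take $\theta^0$ to be monic.

\begin{dfn}
Let $1\le\ell\le k$. Let $Y'$ be the variety of triples $(y,\theta_1,\theta_2)$, where $y\in Y^k$ and $\theta_y^\eta=\theta_1\theta_2$ with $\theta_1$ monic of degree $2\ell$ and coprime to $\theta_2$. Let $Y''\subset Y^\ell\times Y^{k-\ell}$ be the open set of pairs $(y_1,y_2)$ for which $\theta^0_{y_1}$ and $\theta^\eta_{y_2}$ are coprime.
\end{dfn}

Multiplication of coprime polynomials is \'etale, so $Y'\to Y^k$ is \'etale. Both $Y'$ and $Y''$ are affine and normal. The torus $\TT$ acts on the trivialization of $\cF^\eta$ along $z_2=\infty$ through a homomorphism $\TT\to T$, which we denote by $(a,q_1,q_2)\mapsto\tilde a$. It multiplies $a$ by $\eta(q_2)$ or its inverse, according to the convention for regluing.

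\begin{prp}\label{factor}
There is a $\TT$-equivariant isomorphism $Y'\cong Y''$, where $\TT$ acts on the factor $Y^\ell$ through $(\tilde a,q_1,q_2)$.
\end{prp}

\begin{proof}
In both varieties the complement of the locus of bundles has codimension at least $2$. So it suffices to identify these loci.

Let $(\cF_1,\cF_2)\in Y''$. Cover the $z_1$-line by
\begin{align*}
U_1=\{z_1\ne\infty,\ \theta^\eta_{\cF_2}\ne0\},\qquad U_2=\{\theta^0_{\cF_1}\ne0\}\cup\{\infty\}.
\end{align*}
Over $U_1\cap U_2$ both $\cF_1$ and $\cF_2^\eta$ are canonically trivial. Glue $\cF_1$ over $U_1$ to $\cF_2^\eta$ over $U_2$. The result is $\cF^\eta$ for a unique $\cF$. The divisors of the determinants add, so $\cF\in\Bun^k$, and $\theta_1=\theta^0_{\cF_1}$ defines a point of $Y'$.

Conversely, let $(\cF,\theta_1,\theta_2)$ be given, and define $U_1,U_2$ by $\theta_2,\theta_1$ in the same way. Glue $\cF^\eta$ over $U_1$ to the trivial bundle over $U_2$ to get $\cF_1$. Glue $\cF^\eta$ over $U_2$ to the trivial bundle over $U_1$ to get $\cF_2^\eta$. The two constructions work in families and are inverse to each other. The framing of $\cF_1$ comes from the trivialization of $\cF^\eta$, which gives the stated equivariance.
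\end{proof}

\subsection{Proof of Theorem \ref{thmZ}}
Condition (c) is Lemma \ref{decayZ}. If $s\in\TT$ fixes only $0\in Y^k$, then $\C[Y^k]$ is finite over a subring generated by eigenfunctions whose weights differ from $1$ at $s$. In that case $Z_k^G$ is regular at $s$. By (U2) and Lemma \ref{fixed}, the poles in $a$ therefore lie on the subtori $\Sigma=\Sigma_{\alpha,m,n}$ with $\ell=k-d_\alpha mn\ge0$. Fix such a $\Sigma$. The nonzero $\Sigma$-fixed points of $Y^k$ are the points over $(\cF,\ell\cdot0)$ with $\cF\in O$.

\smallskip
{\it Step 1: a model near the fixed points.}
We show that the nonzero fixed points form one orbit $\TT/\Sigma$, near which $Y^k$ is equivariantly \'etale-equivalent to $Y^\ell\times\Bun^{k-\ell}$ near $\{0\}\times O$. For $\ell=0$ this is clear, so let $\ell\ge1$.

The identity component of $\Sigma\cap\{q_2=1\}$ maps onto $T$ and fixes the line $z_1=0$ pointwise. So the restriction of $\cF\in O$ to this line reduces to $T$, compatibly with its trivialization near $z_2=\infty$. We can thus choose $\eta$ such that $\cF^\eta$ is trivial on this line. Then $\Sigma$ acts in the same way on the fibres of $\cF^\eta$ at $(0,0)$ and $(0,\infty)$. By Lemma \ref{fixed}, $\tilde a$ is conjugate to $a'$ on $\Sigma$.

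The zero set of $\theta^\eta_\cF$ is $\Sigma$-stable and does not contain $0$, so $\theta_\cF^\eta$ is a nonzero constant. By \eqref{theta}, $\theta_y^\eta$ is a nonzero multiple of $z_1^{2\ell}$ at each nonzero fixed point $y$. Hence $y$ has exactly one preimage in $Y'$, and this preimage is fixed.

Now consider a fixed point $(y_1,y_2)$ of $Y''$. On $\Sigma$ we have $(a')^\alpha=q_1^{-m}q_2^n$, so a generic $(a',q_1,q_2)$ lies on none of the subtori of Lemma \ref{fixed}. Therefore $y_1=0$ and $\theta^0_{y_1}=z_1^{2\ell}$. By \eqref{theta} and coprimality we have $y_2\ne0$, so $y_2\in O$. Thus the fixed locus of $Y''$ is the single orbit $\{0\}\times O$, and our claim follows from Proposition \ref{factor}.

\smallskip
{\it Step 2: the residue.}
Localize the $\TT$-equivariant Grothendieck groups of coherent sheaves at the prime ideal $(1-w)$ of the representation ring. By Thomason's theorem \cite{Th}, the direct image from $X^\Sigma$ to $X$ is then an isomorphism, for every $\TT$-variety $X$. If $X^\Sigma$ is a single orbit $\TT/\Sigma$, the class of $\cO_X$ thus defines a rational function $e(X)$ on $\Sigma$. By flat base change, $e(X)$ is unchanged by an equivariant \'etale map which is bijective on the fixed loci.

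The fixed locus of $Y^k$ is a curve, whose normalization is an affine line with a coordinate of weight $w$. The class of $\cO_{Y^k}$ is a combination of the classes of this line and of the point $0$, with coefficients regular at the generic point of $\Sigma$. These two classes have characters $1/(1-w)$ and $1$. Hence the pole of $Z_k^G$ is at most simple, and
\begin{align*}
(1-w)Z_k^G\big|_\Sigma=e(Y^k\setminus0)=e(Y^\ell\times\Bun^{k-\ell})
\end{align*}
by Step 1. The class of $\cO_{Y^\ell}$ is $Z_\ell^G(\tilde a)$ times the class of its fixed point, and $Z^G_\ell(\tilde a)=Z^G_\ell(a')$ on $\Sigma$. The variety $\Bun^{k-\ell}$ is smooth, and the conormal space of $O$ in it has character $\tau_{\alpha,m,n}-1$. Therefore
\begin{align*}
(1-w)Z_k^G\big|_\Sigma=\PE'[\tau_{\alpha,m,n}]\,Z^G_{k-d_\alpha mn}(a').
\end{align*}
This proves (a) and (b). Theorem \ref{thmZ} follows, and with it Theorem \ref{main}.\qed

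\end{document}
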